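\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dummy}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\newcommand{\nbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Annulus twists via a round handle slide]
{Annulus twists of slice knots\\ via a round handle slide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Tange proved that the homotopy 4-balls arising from annulus twists of a
ribbon knot are standard. We give a short proof without handle diagrams. Each of
these homotopy 4-balls is obtained from $B^4$ by regluing one round 2-handle, and
the regluing is undone by sliding the handle around a torus bundle. The proof
applies to every slice disk.
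\end{abstract}
\maketitle

\section{Introduction}

Osoinach \cite{Os} used twists along an annulus in $S^3$ to produce infinitely
many knots with a common $0$-surgery. Abe, Jong, Omae and Takeuchi \cite{AJOT}
applied his construction to a slice knot $K$ with an annulus presentation (see
Section 2). They showed that the knot $K_n$ produced by the $n$-fold annulus twist
bounds a smooth disk in a homotopy 4-ball $W(K_n)$. This raises the following.

\nbf{Question.} Can $W(K_n)$ be exotic?
\medskip

Abe and Tange \cite[Theorem 3.1]{AT} showed that it cannot when $K$ is ribbon. The
purpose of this paper is to give a simpler proof of their theorem. We prove it in
the following form, which contains the ribbon case.

\renewcommand{\thedummy}{\ref{thm:main}}
\begin{dummy}
Suppose that a slice knot $K$ has an annulus presentation. For every slice disk of
$K$ and every $n\in\Z$, the associated $4$-manifold $W(K_n)$ is diffeomorphic to
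$B^4$. Consequently, all the knots $K_n$ are slice.
\end{dummy}

We review the known proofs. The one in \cite{AT} derives a handle diagram of
$W(K_n)$, inserts a canceling 2/3-handle pair, and changes $n$ by one through
handle slides. The shortest earlier proof that we know is indicated by Manolescu
and Piccirillo \cite[footnote in Section 1]{MaP}. By \cite[Theorem 2.8]{AJOT}, the
diffeomorphism between the $0$-surgeries extends over the traces. Hence
$W(K_n)\cup B^4$ is the standard 4-sphere, and $W(K_n)$ is a ball. Here the work
lies in the extension theorem. Its proof follows a framed meridian through Kirby
moves, recognizes a second handle diagram as $B^4$, and applies Akbulut's carving
lemma and Cerf's theorem, one twist at a time. For an approach to these traces by
dualizable patterns, see \cite{MiP}.

Our proof needs neither Kirby calculus nor traces, and it treats all $K$ and $n$ at
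once. It goes as follows. The slice disk misses a properly embedded annulus
$C\subset B^4$ whose boundary is a Hopf link, and $W(K_n)$ is obtained by regluing
a neighborhood of $C$ with the $n$-th power of a Dehn twist. Since the exterior of
the Hopf link is $T^2\times I$, the exterior of $C$ is bounded by a torus bundle.
The monodromy is that same Dehn twist or its inverse. So we can undo the regluing
by sliding the neighborhood of $C$ around the bundle $|n|$ times.

Two ideas are borrowed. The regluing is the annulus modification of Park \cite{P},
which builds on work of Cochran and Davis \cite{CD}. Park related it to annulus
twists in \cite[Section 5]{P}. He proved that it gives $B^4$ when the annulus is
isotopic to a standard one, and so recovered the case $K=8_{20}$. The device of
flowing around a torus bundle comes from Gompf's proof of the fishtail lemma
\cite[Lemma 2.2]{G}. Abe and Tange used that lemma for $8_{20}$, after finding a
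fishtail neighborhood by handle calculus \cite[Section 4]{AT}. What we add is the
observation that the required bundle is already the boundary of the exterior of
$C$, however $C$ is knotted. Thus there is no annulus to standardize and no
fishtail neighborhood to find.

Section 2 contains the definitions of $K_n$ and $W(K_n)$, and Section 3 contains
the proof. In Section 4, we remark on two other uses of the argument.

\nbf{Notations.}
Manifolds and maps are smooth, corners are rounded, and $\approx$ means
diffeomorphic. We put $I=[0,1]$, $S^1=\partial D^2=\R/\Z$ and $T^2=S^1\times S^1$.
A closed tubular neighborhood is written $\nu(\,\cdot\,)$, and $M_K(0)$ is the
$0$-surgery on $K$.

\section{Preliminary}

This section recalls the constructions of \cite{Os, Te, AJOT, AT}, in words rather
than pictures.

\nbf{Annulus twist.}
Let $\Sigma$ be an annulus in a closed oriented 3-manifold $Y$. Orient its boundary
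circles $c_1,c_2$ so that they are homologous in $\Sigma$. Let $m_i$ be the
positive meridian of $c_i$, and $\ell_i$ the longitude given by $\Sigma$. The
\textit{$n$-fold annulus twist} is the Dehn surgery on $c_1\cup c_2$ with slopes
\begin{equation}\label{eq:slopes}
m_1+n\ell_1 \qquad\text{and}\qquad -m_2+n\ell_2 .
\end{equation}
Its result $Y_n$ is identified with $Y$ as follows. Write a neighborhood of
$\Sigma$ as $S^1\times\Delta$, where $\Delta$ is a disk, $\Sigma=S^1\times a$ for an
arc $a\subset\Int\Delta$, and $S^1$ is oriented like the $c_i$. Choose a map
$\theta:\Delta\setminus\Int\nu(\partial a)\to S^1$ which is $0$ near
$\partial\Delta$ and has degree one on $m_1$, hence also on $-m_2$. Such a map is
unique up to homotopy rel $\partial\Delta$. The formula
\begin{equation}\label{eq:twist}
(x,p)\longmapsto (x+n\theta(p),\,p),
\end{equation}
extended by the identity, gives a diffeomorphism of the exterior of $c_1\cup c_2$.
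It sends $m_1$ and $-m_2$ to the slopes \eqref{eq:slopes}, so it extends to a
diffeomorphism $t_\Sigma:Y\to Y_n$.

\nbf{Annulus presentation.}
Let $A\subset S^3$ be a Hopf band of either sign.\footnote{In \cite{AJOT, AT}, $A$
is drawn flat, together with a $\pm1$-framed unknot. Blowing down the unknot gives
the Hopf band. In \cite{ATa}, these presentations are called special.}
Attach to $\partial A$ the two ends of an embedded band $b$, which otherwise meets
$A$ only in ribbon singularities in $\Int A$. If the immersed surface $A\cup b$ is
orientable and its boundary is a knot $K$, then $(A,b)$ is an \textit{annulus
presentation} of $K$.

Shrink $A$ to an annulus $A'\subset\Int A$ whose interior still contains the ribbon
singularities. From now on, $c_i,m_i,\ell_i$ refer to $A'$. Thus $H=c_1\cup c_2$ is
a Hopf link disjoint from $K$. We put $\varepsilon=\lk(c_1,c_2)=\pm1$. The knot
$K_n$ is $K$ regarded as a knot in the surgered manifold $S^3_n$, which is
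identified with $S^3$ by $t_{A'}$.

\nbf{The diffeomorphism between the $0$-surgeries.}
Orient $A\cup b$. The surface $P=(A\setminus\Int A')\cup b$ is an embedded pair of
pants with $\partial P=K-\partial A'$. The framing which it gives to $K$ is
$\lk(K,\partial A')=K\cdot A'=0$, since each ribbon singularity contributes two
intersection points of opposite signs. Therefore a meridian disk of the surgery
solid torus caps off $P$ to an annulus
\[ F\subset M:=M_K(0), \qquad \partial F=-\partial A'. \]
In particular, $c_1$ and $c_2$ are homologous in $F$. Near $H$, both $F$ and $A'$
lie in $A$, so they give the same longitudes $\ell_i$, and hence the same slopes
\eqref{eq:slopes}. It follows that $M_n$ is a surgery on $K_n$. It is the
$0$-surgery because $H_1(M_n)\cong H_1(M)\cong\Z$. We obtain
\[ f_n:=t_F: M_K(0)\longrightarrow M_n=M_{K_n}(0). \]

This is the diffeomorphism of Osoinach and Teragaito used in \cite{AT}. There it is
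drawn in three steps: introduce the two surgery curves by twisting along a thin
annulus, slide one of them over $K$, and remove them by twisting along $A'$. The
slide is the isotopy which stretches the thin annulus to $F$. So the first two
steps give $t_F$, and the third is our identification of $S^3_n$ with $S^3$.

\nbf{The homotopy 4-balls.}
Let $D\subset B^4$ be a slice disk for $K$ and $X$ its exterior, so that
$\partial X=M$. We recover $B^4$ from $X$ by attaching $\nu(D)$, which is a 2-handle
with cocore $D$. Its attaching region is the surgery solid torus of $M$, and its
attaching circle, pushed out of this solid torus, is a $0$-framed meridian of $K$.

Let $\mu_n\subset M_{K_n}(0)$ be a $0$-framed meridian of $K_n$. As in \cite{AT},
$W(K_n)$ is defined by attaching a 2-handle to $X$ along the framed knot
$f_n^{-1}(\mu_n)$ instead. Then $\partial W(K_n)\approx S^3$, and the cocore of this
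handle is a disk bounded by $K_n$.

\section{A proof via a round handle slide}

In this section, we prove the theorem by describing $W(K_n)$ as a regluing of $B^4$
and then undoing the regluing.

\begin{thm}\label{thm:main}
Suppose that a slice knot $K$ has an annulus presentation. For every slice disk of
$K$ and every $n\in\Z$, the associated $4$-manifold $W(K_n)$ is diffeomorphic to
$B^4$. Consequently, all the knots $K_n$ are slice.
\end{thm}

\begin{proof}
Write $F=S^1\times a\subset S^1\times\Delta\subset\partial X$ as in Section 2, and
take a collar $S^1\times\Delta\times I\subset X$ with $\partial X$ at level $0$.
Push the interior of $a$ into $\Delta\times I$ to get a properly embedded arc
$\alpha$. The annulus $C=S^1\times\alpha$ has boundary $H$ and misses $\nu(D)$, so
it is properly embedded in $B^4$ as well as in $X$. Its neighborhood
\[ R=S^1\times\nu(\alpha)=S^1\times D^2\times I \]
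is a round 2-handle. Let $X^\circ$ and $E=X^\circ\cup\nu(D)$ be the closures of
$X\setminus R$ and $B^4\setminus R$. The handle $R$ is attached to each of them by
the inclusion $j$ of $S^1\times\partial D^2\times I=T^2\times I$.

Let $\ell,m\in H_1(T^2)$ be the classes of the two factors. We choose the
coordinates on $\nu(\alpha)$ so that $j$ sends
\begin{equation}\label{eq:ends}
(\ell,m)\mapsto(\ell_1,m_1)\ \text{ on } T^2\times\{0\},\qquad
(\ell,m)\mapsto(\ell_2,-m_2)\ \text{ on } T^2\times\{1\}.
\end{equation}
The minus sign appears because $\alpha$ leaves $\Delta\times\{0\}$ at one end and
returns to it at the other. Let $\tau(x,y)=(x+y,y)$ be the Dehn twist of $T^2$
which fixes $\ell$ and sends $m$ to $m+\ell$. We put
$j_n=j\circ(\tau^n\times\id_I)$.

\nbf{Claim 1.} $W(K_n)\approx E\cup_{j_n}R$.

\begin{proof}
Let $G$ be the exterior of $\alpha$ in $\Delta\times I$. There is a map
$\Theta:G\to S^1$ which is $0$ near $(\partial\Delta\times I)\cup(\Delta\times\{1\})$
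and satisfies $\Theta(y,t)=y$ on the tube $\partial D^2\times I$ around $\alpha$.
Indeed, take the map which runs once around $S^1$ as we cross the disk between $a$
and $\alpha$ and is $0$ away from that disk, and adjust it by a homotopy near the
tube. The formula
\[ \sigma(x,q)=(x+n\Theta(q),\,q),\qquad (x,q)\in S^1\times G, \]
extended by the identity, gives a diffeomorphism $\sigma$ of $X^\circ$ with
$\sigma\circ j=j_n$. Hence we have a diffeomorphism
\[ \sigma\cup\id_R:\ X=X^\circ\cup_jR\ \longrightarrow\ X_n:=X^\circ\cup_{j_n}R. \]
By \eqref{eq:ends}, $j_n$ sends $m$ at the two ends to the slopes
\eqref{eq:slopes}. So $\partial X_n=M_n=M_{K_n}(0)$. On the boundary, $\sigma$ is
given by \eqref{eq:twist}, so $\sigma\cup\id_R$ restricts to $f_n$.

Now $E\cup_{j_n}R=X_n\cup\nu(D)$. The regluing takes place away from $\nu(D)$, so
this 2-handle is still attached along a $0$-framed meridian of $K$, now regarded in
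$S^3_n$. That is, it is attached along $\mu_n$. Pulling it back by
$\sigma\cup\id_R$, we get $X$ with a 2-handle along $f_n^{-1}(\mu_n)$, which is
$W(K_n)$.
\end{proof}

\nbf{Claim 2.} The embeddings $j_n:T^2\times I\to\partial E$ $(n\in\Z)$ are all
isotopic.

\begin{proof}
We have $\partial E=j(T^2\times I)\cup Z$, where $Z$ is the exterior of $H$ in
$S^3$. Since $H$ is a Hopf link, $Z\approx T^2\times I$. Thus
\[ \partial E=T^2\times[0,2]\,\big/\,(z,2)\sim(\phi(z),0) \]
for some diffeomorphism $\phi$ of $T^2$, where $j$ is the inclusion of
$T^2\times[0,1]$ and $Z=T^2\times[1,2]$. Translation once around this bundle is an
isotopy from $j$ to $j\circ(\phi\times\id_I)$.

We compute $\phi$. Each $\ell_i$ has linking number $\varepsilon$ with both $c_1$
and $c_2$. Hence $\ell_1=\ell_2=\varepsilon(m_1+m_2)$ in $H_1(Z)$, and so
\[ (\ell_2,\,-m_2)=(\ell_1,\ m_1-\varepsilon\ell_1)\quad\text{in } H_1(Z). \]
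By \eqref{eq:ends}, this says that $\phi_*\ell=\ell$ and
$\phi_*m=m-\varepsilon\ell$. A diffeomorphism of $T^2$ is determined up to isotopy
by its action on $H_1$, so $\phi$ is isotopic to $\tau^{-\varepsilon}$. Thus $j_0$
is isotopic to $j_{-\varepsilon}$. Precomposing with $\tau^n\times\id_I$, we see
that $j_n$ is isotopic to $j_{n-\varepsilon}$ for every $n$. Since
$\varepsilon=\pm1$, the claim follows.
\end{proof}

Isotopic attaching maps give diffeomorphic manifolds. By Claims 1 and 2,
\[ W(K_n)\approx E\cup_{j_n}R\approx E\cup_{j}R=B^4. \]
As $K_n$ bounds a disk in $W(K_n)$, it is slice.
\end{proof}

\section{Two remarks}

We end with two other uses of the argument. Neither is needed above.

\begin{rmk}
Claim 2 holds for any properly embedded annulus $C\subset B^4$ bounded by a Hopf
link. Orient $c_1,c_2$ to be homologous in $C$, put $\varepsilon=\lk(c_1,c_2)$, and
trivialize $\nu(C)$ so that $c_1$ has framing $\varepsilon$. If $c_2$ then has
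framing $k$, the linking number of $c_1-c_2$ with its push-off is
$\varepsilon+k-2\varepsilon$. This vanishes, because the two links bound disjoint
annuli. So $k=\varepsilon$, and the computation of the monodromy is unchanged.
Hence, for linking number $\pm1$, Park's annulus modification always gives $B^4$,
without the assumption in \cite[Theorem 3.1]{P} that the annulus is standard.
\end{rmk}

\begin{rmk}
The proofs of the two claims use only a collar of $M$ in $X$. We may therefore
replace $X$ by $M\times I$, and all the diffeomorphisms are the identity on the
second boundary component. The two manifolds being compared are then the $0$-traces
of $K$ and $K_n$, each with an open 4-ball removed. Every diffeomorphism of $S^3$
extends over $B^4$ by Cerf's theorem \cite{Ce}, so $f_n$ extends over the traces.
Thus the $0$-framed case of \cite[Theorem 2.8]{AJOT}, on which the earlier short
proof rests, is a by-product of ours.
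\end{rmk}

\end{document}
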